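\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{lem}{Lemma}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\d{{\rm d}}
\def\Q{{\mathcal Q}}

\begin{document}

\title{\bf On isoperiodic rational potentials.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction.}

The subject of this paper is the following ``isoperiodicity problem'':
{\it given a real rational potential $U(x)$, find all real rational potentials $V(y)$ in which a particle oscillates with the same period as in $U(x)$ at every energy.}

Suppose that $U$ has a strict local minimum with value $E_0$. For $E>E_0$ close to $E_0$, a particle of unit mass and energy $E$ oscillates between two turning points $x_-(E)<x_+(E)$ with some period $T(E)$. Two minima are called {\it isoperiodic} if they have the same value $E_0$ and their period functions agree near $E_0$. The period and the width $w=x_+-x_-$ determine each other by Abel's formulas
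$$T(E)=\sqrt2\int_{E_0}^E\frac{w'(s)\,\d s}{\sqrt{E-s}},\qquad
w(E)=\frac1{\pi\sqrt2}\int_{E_0}^E\frac{T(s)\,\d s}{\sqrt{E-s}}$$
(see \cite{ll}, \S 12). Hence $U$ and $V$ are isoperiodic if and only if their turning points satisfy
$$x_+(E)-x_-(E)=y_+(E)-y_-(E).\eqno(*)$$
Smooth solutions of $(*)$ depend on an arbitrary function, while rational ones are rare.

For the harmonic oscillator the problem was solved by O. Chalykh and A. Veselov \cite{cv}. Up to translations and an additive constant, the isochronous rational potentials are $\omega^2x^2$ and $\omega^2x^2+c^2/x^2$. M. Asorey, J. Cari\~nena, G. Marmo and A. Perelomov \cite{acmp} observed that every even potential $U$ is isoperiodic to its Joukowski transforms $U((y-g/y)/2)$, $g>0$. They asserted that translations, reflections and Joukowski transforms account for all isoperiodic rational potentials. Their precise statement (\cite{acmp}, Theorem 4) concerns an even convex polynomial $U$. As far as we know, the problem has not been solved for potentials which are not even, including polynomial ones.

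We solve the problem for every rational single well $U$ on the real line, with no restriction on $V$. The answer contains a third family, so the statement of \cite{acmp} has to be corrected. For real $a,b$ put
$$B(x)=x^6+ax^4+bx^2,\qquad \varphi(y)=\frac{(y^2+a)^2-4b}{8y}.$$

\vskip 0.2cm

\noindent{\bf Theorem 1.} {\it Let $U$ be a real rational function without real poles whose only real critical point is a minimum. A local minimum of a real rational function $V$ is isoperiodic to the minimum of $U$ if and only if, after translations and reflections of the variables $x$ and $y$, one of the following holds:

{\rm (i)} $V=U$;

{\rm (ii)} $U$ is even and $V(y)=U((y-g/y)/2)$ with $g>0$;

{\rm (iii)} $U(x)=A(B(x))$ and $V(y)=A(\varphi(y)^2)$, where $A$ is a real rational function and $a^2<4b$.

\noindent In cases {\rm (ii)} and {\rm (iii)} the potential $V$ is taken on the half-line $y>0$.}

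\vskip 0.2cm

In particular, a rational single well on the line which has no axis of symmetry is determined by its period function among all rational potentials, up to translation and reflection. The simplest pair of type (iii) is
$$U(x)=x^6+x^2,\qquad V(y)=\left(\frac{y^4-4}{8y}\right)^2 .$$
Here $U$ is even and convex. The finite pole of $V$ has order $2$, whereas that of a Joukowski transform of $U$ has order $6$, so this is a counterexample to Theorem 4 of \cite{acmp}. The proof given there takes for granted that $y_-$ is a rational function of $y_+$, and this fails in case (iii). For $a=0$ the pair $B,\varphi^2$ is, after a rescaling, the classical counterpart of a spectral equivalence between radial sextic oscillators found by P. Dorey, C. Dunning and R. Tateo \cite{ddt}.

Theorem 1 follows from a statement in which the potentials may have any number of critical points and $(*)$ is required only for large energies.

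\vskip 0.2cm

\noindent{\bf Theorem 2.} {\it Let $U,V$ be real rational functions and $I\subset\R$ an open interval. Suppose that $U$ has no poles in $\R$, that $V$ has no poles in $I$, and that they tend to $+\infty$ at both ends of $\R$ and of $I$ respectively. The segments $\{x\in\R:U(x)\leq E\}$ and $\{y\in I:V(y)\leq E\}$ have equal lengths for all large $E$ if and only if, after translations and reflections of the variables, either $I=\R$ and {\rm (i)} holds, or $I=(0,\infty)$ and {\rm (ii)} or {\rm (iii)} holds.}

\vskip 0.2cm

For example, two real polynomials of even degree with positive leading coefficients whose high sublevel sets have equal lengths differ by a substitution $x\to\pm x+c$.

We read $(*)$ as a linear relation between branches of $U^{-1}$ and $V^{-1}$, move it by the monodromy group, and compare it with the Puiseux expansions at infinity. Linear relations between branches were treated in this way by F. Pakovich \cite{pa} for the polynomial moment problem.

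We do not classify the pairs in which neither potential is a single well on the whole line. Other phenomena occur there. For instance, for the Chebyshev polynomial $T_6$ the middle well of $T_6(x)$ and the outer wells of $T_6(y/2)$ all have width $2\sin\theta$ at the energy $-\cos6\theta$.

\section{Proofs.}

\subsection{Lemmata about branches of $U^{-1}$ and $V^{-1}$.}
In sections 2.1--2.3 we assume that $U,V,I$ are as in theorem 2 and that $(*)$ holds for large $E$. Multiplying $U$ and $V$ by the same positive constant and translating $x$, we may suppose that $U(x)=x^n+O(x^{n-2})$ at infinity, where $n$ is even. Put $t=E^{1/n}>0$. Then $x_\pm=\pm t+O(1/t)$.

The left side of $(*)$ is asymptotic to $2t$, so $I$ is unbounded. After a translation and a reflection of $y$ we have $I=\R$ or $I=(0,\infty)$. Comparing the growth of the two sides of $(*)$, we find that $V(y)\sim(y/r)^n$ at infinity, where
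$$r=1\ \ \hbox{if}\ \ I=\R,\qquad r=2\ \ \hbox{if}\ \ I=(0,\infty).$$

Let $X$ and $Y$ be the sets of all branches of $U^{-1}$ and $V^{-1}$ on a ray $E>E_1$, with $E_1$ large. Let $G$ be the Galois group over $\C(E)$ of the field generated by $X\cup Y$, that is, their joint monodromy group. It is transitive on $X$ and on $Y$. The elements of this field fixed by the stabilizer of $x\in X$ form the field $\C(x)$, and similarly for $y\in Y$.

For a linear combination $f$ of branches put
$$\ell(f)=\lim_{E\to+\infty}f/t .$$
Denote by $\mu_n$ the group of $n$-th roots of unity. Each of the sets $X,Y$ contains exactly $n$ unbounded branches, which we call {\it outer}. They are Laurent series in $1/t$, and $\ell$ maps them bijectively onto $\mu_n$ and $r\mu_n$ respectively. The outer branches in $X$ have the form $\ell(x)t+O(1/t)$. The other branches tend to finite poles and are called {\it inner}; on them $\ell=0$. Thus a linear combination $f$ of branches is bounded on the ray if and only if $\ell(f)=0$.

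Let $\sigma\in G$ be the continuation around infinity. It acts on outer branches by $t\to\zeta t$, where $\zeta=e^{2\pi i/n}$, and it takes bounded functions to bounded ones. So $\ell(\sigma f)=\zeta\ell(f)$.

Denote by $\Q$ the $G$-orbit of the quadruple $(x_+,x_-,y_+,y_-)$.

\begin{lem}
Every $(x_1,x_2,y_1,y_2)\in\Q$ satisfies
$$x_1-x_2=y_1-y_2.\eqno(1)$$
The set $\Q$ is stable under the complex conjugation $f\to\bar f$ of functions on the ray.
\end{lem}

\noindent{\it Proof.} Relation (1) is obtained from $(*)$ by applying an element of $G$. Since $U$ and $V$ are real, conjugation permutes $X$ and $Y$ and normalizes $G$. It fixes the four real functions $x_\pm,y_\pm$, and therefore preserves their orbit.

\begin{lem}
Let $f$ be a polynomial in the elements of $X\cup Y$. If $\tau f$ is bounded on the ray for every $\tau\in G$, then $f$ is a constant.
\end{lem}

\noindent{\it Proof.} Since $U(\infty)=V(\infty)=\infty$, all branches remain bounded when continued to any finite value of $E$. So the coefficients of $\prod_{\tau\in G}(Z-\tau f)$ are polynomials in $E$. They are bounded on the ray and hence constant.

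\subsection{Lemma about the quartic equation.}
The next lemma restates the solution of the quartic by Descartes and Euler. Here $a,b$ may be complex. Note that $\varphi$ is odd.

\begin{lem}
{\rm (a)} Let $a=-(x_1^2+x_2^2+x_3^2)$, $b=x_1^2x_2^2+x_1^2x_3^2+x_2^2x_3^2$ and $p=x_1x_2x_3$. Then $B(x)-p^2=\prod_{j}(x^2-x_j^2)$. For any signs $\varepsilon_j=\pm1$ the sum $y=\sum_j\varepsilon_jx_j$ satisfies
$$(y^2+a)^2-4b=8\varepsilon_1\varepsilon_2\varepsilon_3\,p\,y .$$

{\rm (b)} If $y'\neq y''$ are nonzero and $\varphi(y')=\varphi(y'')=s$, then $B((y'+y'')/2)=s^2$.
\end{lem}

\noindent{\it Proof.} The first identity in (a) is immediate. For the second we may assume that all $\varepsilon_j=1$. Then $y^2+a=2(x_1x_2+x_1x_3+x_2x_3)$, and the square of the right side is $4b+8py$.

In (b) put $x=(y'+y'')/2$. The numbers $y',y''$ are roots of a quartic with no cubic term, which therefore factors as
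$$(y^2+a)^2-4b-8sy=(y^2-2xy+\beta)(y^2+2xy+\gamma).$$
Hence $\beta+\gamma=2a+4x^2$, $x(\gamma-\beta)=4s$ and $\beta\gamma=a^2-4b$. Substituting these values into $x^2(\beta+\gamma)^2-x^2(\gamma-\beta)^2=4x^2\beta\gamma$ gives $B(x)=s^2$.

\subsection{Proof of theorem 2: necessity.}

\subsubsection*{The case of the whole line}
Let $I=\R$, so that $r=1$ and $\ell(y_\pm)=\pm1$. The potentials $U$ and $V$ now play symmetric roles. We first establish three properties of $\Q$.

{\it First, $\Q$ is stable under the interchange $(x_1,x_2,y_1,y_2)\to(x_2,x_1,y_2,y_1)$.} Indeed, $\sigma^{n/2}$ interchanges $x_+$ with $x_-$ and $y_+$ with $y_-$.

{\it Second, in a quadruple from $\Q$ the pair $(x_1,x_2)$ determines the pair $(y_1,y_2)$.} By the action of $G$ it is enough to consider $(x_1,x_2)=(x_+,x_-)$. Then (1) gives $\ell(y_1)-\ell(y_2)=2$. This forces $\ell(y_1)=1$ and $\ell(y_2)=-1$, that is, $(y_1,y_2)=(y_+,y_-)$.

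{\it Third, $x_1,x_2$ are both outer if and only if $y_1,y_2$ are both outer.} Suppose that $x_1,x_2$ are outer. Choose $j$ with $\zeta^j=\ell(x_1)\ell(x_2)$ and put $\theta f=\sigma^j\bar f$. Then $\ell(\theta x_1)=\ell(x_2)$ and $\ell(\theta x_2)=\ell(x_1)$, so $\theta$ interchanges $x_1$ and $x_2$. By lemma 1 and the first property,
$$(\theta x_2,\theta x_1,\theta y_2,\theta y_1)=(x_1,x_2,\theta y_2,\theta y_1)\in\Q .$$
The second property gives $\theta y_2=y_1$. As $\theta$ preserves boundedness, $y_1$ and $y_2$ are both outer or both inner. They are not both inner, because $\ell(y_1)-\ell(y_2)=\ell(x_1)-\ell(x_2)\neq0$. The converse follows by symmetry.

Now let $H\subset G$ be the stabilizer of $x_+$. For $\tau\in H$ put
$$\xi=\ell(\tau x_-),\qquad \eta_1=\ell(\tau y_+),\qquad \eta_2=\ell(\tau y_-).$$
Then $\eta_1-\eta_2=1-\xi\neq0$. If $\xi=0$, the third property shows that one of $\eta_1,\eta_2$ vanishes, so $(\eta_1,\eta_2)$ is $(1,0)$ or $(0,-1)$. If $\xi\neq0$, the third property gives $|\eta_1|=|\eta_2|=1$. A nonzero vector in the plane is a difference of two unit vectors in at most two ways, so $(\eta_1,\eta_2)$ is $(1,\xi)$ or $(-\xi,-1)$. In all cases $\eta_1=1$ or $\eta_2=-1$, which means that $\tau$ fixes $y_+$ or $y_-$.

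A group cannot be the union of two proper subgroups. Hence the whole of $H$ fixes one of the branches $y_\pm$, and this branch equals $R(x_+)$ for a rational function $R$. Thus $U=V\circ R$ and $\deg V\leq\deg U$. By symmetry the degrees are equal, so $\deg R=1$. Finally, $R(x_+)$ is real and $R(x_+)/x_+\to\pm1$. Therefore $R(x)=\pm x+c$ with real $c$, and we are in case (i).

\subsubsection*{The case of a half-line}
Let $I=(0,\infty)$, so that $r=2$, $\ell(y_+)=2$, and $y_-$ tends to $0$ through positive values.

We show first that $U$ is even. For a quadruple from $\Q$, relation (1) gives $\ell(x_1)-\ell(x_2)=2\beta$, where $\beta=(\ell(y_1)-\ell(y_2))/2$ is an integer of the $n$-th cyclotomic field. Every Galois conjugate of $2\beta$ is a difference of two elements of $\mu_n\cup\{0\}$. So all conjugates of $\beta$ have modulus at most $1$. The norm of $\beta$ is a rational integer, hence
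$$\beta=0\quad\hbox{or}\quad|\beta|=1.\eqno(2)$$
If $\beta=0$, the distinct branches $x_1,x_2$ are both inner. If $|\beta|=1$, then $\ell(x_2)=-\ell(x_1)$. In both cases $x_1+x_2$ is bounded. By lemma 2 the sum $x_++x_-$ is constant, and it is zero because it is $O(1/t)$. Hence $U$ is even, $X=-X$, and (1) becomes
$$y_1-y_2=2x_1.\eqno(3)$$

Consider the graph on the set $Y$ whose edges are the pairs $\{\tau y_+,\tau y_-\}$, $\tau\in G$. The group $G$ acts on it transitively, so all vertices have the same valence $d$. Let $y$ be an outer vertex and $y'$ a neighbour of $y$. Then $\ell(y')\neq\ell(y)$, and (2) shows that
$$\ell(y')\in\{0,\ e^{\pi i/3}\ell(y),\ e^{-\pi i/3}\ell(y)\}.\eqno(4)$$
By (3), the function $(y'-y)/2$ is an outer branch in $X$, so it is determined by its value of $\ell$. Hence each of the three values in (4) is taken by at most one neighbour of $y$.

The translates of the edge $\{y_+,y_-\}$ by powers of $\sigma$ show that the value $0$ is taken for every outer $y$. If some edge joins two outer vertices, then $6$ divides $n$, and the translates of that edge show that both remaining values are taken for every outer $y$. Thus $d=1$ or $d=3$.

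\vskip 0.2cm

Suppose that $d=1$. Then the stabilizer of $y_+$ fixes $y_-$, so $y_-=\iota(y_+)$ for a rational function $\iota$. An element of $G$ sending $y_+$ to $y_-$ must send $y_-$ to $y_+$, so $\iota$ is an involution. Since $\iota(\infty)=0$, we have $\iota(y)=g/y$, where $g=y_+y_->0$. By (3), $x_+=(y_+-g/y_+)/2$. The equality $V(y_+)=E=U(x_+)$ now gives (ii).

\vskip 0.2cm

Suppose that $d=3$. Put $\omega=e^{2\pi i/3}$ and let $u_1=x_+,u_2,u_3$ be the outer branches in $X$ on which $\ell$ takes the values $1,\omega,\omega^2$. For $J\subset\{1,2,3\}$ put
$$v_J=y_-+2\sum_{j\in J}u_j .$$
Then $v_{\{1\}}=y_+$. For the six sets $J$ with one or two elements, the numbers $\ell(v_J)$ are the vertices of the regular hexagon $2\mu_6$. For the other two sets $\ell(v_J)=0$.

Let $J$ be one of the six sets, and let $J'$ differ from $J$ in one element $j$. The three possible numbers $\ell(v_{J'})$ are exactly the values (4) for $y=v_J$. If $v_J$ is a vertex, its neighbour $y'$ with $\ell(y')=\ell(v_{J'})$ satisfies $(y'-v_J)/2=\pm u_j$, and so $y'=v_{J'}$. Starting from $y_+$ and going around the hexagon, we see that all eight functions $v_J$ are vertices, joined as in a cube. The two inner ones are distinct, since otherwise a vertex would have six neighbours. As $d=3$, the eight vertices form a connected component of the graph. We write it as
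$$C=\{m\pm u_1\pm u_2\pm u_3\},\qquad m=y_-+u_1+u_2+u_3 .$$

Define $a,b,p$ from $u_1,u_2,u_3$ as in lemma 3(a). We claim that $m,a,b$ are constants. The function $m$ is the mean of $C$. The functions $a,b$ are symmetric functions of the set $\Xi=\{\pm u_1,\pm u_2,\pm u_3\}$ of half-differences along the edges of $C$. Therefore $\tau m,\tau a,\tau b$ depend only on the component $\tau C$.

If $\tau C$ has only inner vertices, these three functions are bounded. Otherwise $\tau C=\sigma^jC$ for some $j$, because $\sigma$ is transitive on the outer vertices. In this case it suffices to check that $m,a,b$ themselves are bounded. We have $m\to0$, since $y_-\to0$ and $u_1+u_2+u_3=O(1/t)$. The set $\Xi$ consists of all $x\in X$ with $\ell(x)\in\mu_6$, so it is stable under $\sigma^{n/6}$. Hence $a$ and $b$ are Laurent series in $t^{-6}$. Being $O(t^4)$, they are bounded.

By lemma 2, $m=0$ and $a,b$ are constants. They are real, because $\Xi$ is stable under complex conjugation. By lemma 3(a), $\Xi$ is the set of roots of $B(x)=p^2$. All its elements satisfy $U(x)=E$, so
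$$E=\frac16\sum_{B(x)=p^2}U(x)=A(p^2)$$
for a real rational function $A$. As $p^2=B(x_+)$, this says that $U=A\circ B$.

Further, $y_+=u_1-u_2-u_3$ and $y_-=-u_1-u_2-u_3$, so lemma 3(a) gives $\varphi(y_\pm)=\pm p$. Hence $V(y_+)=E=A(\varphi(y_+)^2)$, that is, $V=A(\varphi^2)$. Finally, $p\sim t^3$, so $\varphi(y_-)\to-\infty$ as $y_-\to+0$. This is possible only if $a^2<4b$. Thus we are in case (iii).

\subsection{Proof of theorem 2: sufficiency.}
Case (i) is trivial. In case (ii) the map $y\to(y-g/y)/2$ is an increasing bijection of $(0,\infty)$ onto $\R$. If it sends $y$ to $x>0$, then it sends $g/y$ to $-x$. So the preimage of $[-x,x]$ has length $y-g/y=2x$, which proves $(*)$.

In case (iii) we have $B(\R)=[0,\infty)$. So $A$ has no poles in $[0,\infty)$ and tends to $+\infty$ along this half-line. The function $\varphi$ tends to $-\infty$ as $y\to+0$ and to $+\infty$ as $y\to+\infty$. For large $E$ let $s>0$ be the solution of $A(s^2)=E$. The turning points of $V$ are the positive solutions $y_\pm$ of $\varphi(y)=\pm s$. Since $\varphi(y_+)=\varphi(-y_-)=s$, lemma 3(b) gives
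$$B\left(\frac{y_+-y_-}2\right)=s^2 .\eqno(5)$$
Therefore $(y_+-y_-)/2$ is the positive solution $x_+=-x_-$ of $U(x)=E$, and $(*)$ holds.

\subsection{Proof of theorem 1.}
Let $E_0$ be the minimal value of $U$ and let $E_*=U(\infty)\leq+\infty$. The width $w=x_+-x_-$ is analytic on $(E_0,E_*)$ and tends to infinity as $E\to E_*$.

Suppose that a local minimum of $V$ is isoperiodic to the minimum of $U$. Then $(*)$ holds near $E_0$. Let $(E_0,E')\subset(E_0,E_*)$ be the largest interval to which $y_\pm$ continue as real analytic functions with $V'(y_\pm)\neq0$. On this interval $(*)$ persists, and $w'$ is the sum of the positive functions $y_+'$ and $-y_-'$.

If $E'<E_*$, then both of these derivatives are bounded near $E'$. So $y_\pm$ have finite limits at $E'$, and $V'\neq0$ at these limits. This contradicts the choice of $E'$. Hence $E'=E_*$.

Let $I$ be the union of the segments $[y_-(E),y_+(E)]$. Then $V<E_*$ on $I$, and $V\to E_*$ at both ends of $I$. If $E_*=+\infty$, we apply theorem 2 to $U$ and $V$. Otherwise we apply it to $1/(E_*-U)$ and $1/(E_*-V)$, which does not affect the form of (i)--(iii). This proves the necessity.

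Conversely, in cases (i) and (ii) the argument of section 2.4 gives $(*)$ for all $E\in(E_0,E_*)$. In case (iii) the function $U=A\circ B$ is even, so its minimum is at $0$ and $U'>0$ on $(0,\infty)$. Hence $B'>0$ on $(0,\infty)$, and $A$ increases on $[0,\infty)$. The inequality $3x^4+2ax^2+b>0$ for all $x>0$ means that $a\geq0$ or $a^2<3b$. Together with $a^2<4b$, either alternative shows that
$$8y^2\varphi'(y)=3y^4+2ay^2+4b-a^2=3\left(y^2+\frac a3\right)^2+4\left(b-\frac{a^2}3\right)$$
is positive for $y>0$. So $\varphi$ is an increasing bijection of $(0,\infty)$ onto $\R$, and $V$ is a single well on $(0,\infty)$ with minimal value $A(0)=E_0$. Equality (5) now holds for every $s>0$. Thus $(*)$ holds for all $E\in(E_0,E_*)$, and the two minima are isoperiodic by Abel's formulas.

\begin{thebibliography}{9}

\bibitem{acmp} M. Asorey, J. F. Cari\~nena, G. Marmo, A. Perelomov, {\it Isoperiodic classical systems and their quantum counterparts}, Ann. Physics 322 (2007), 1444--1465; arXiv:0707.4465.

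\bibitem{cv} O. A. Chalykh, A. P. Veselov, {\it A remark on rational isochronous potentials}, J. Nonlinear Math. Phys. 12 (2005), suppl. 1, 179--183.

\bibitem{ddt} P. Dorey, C. Dunning, R. Tateo, {\it Spectral equivalences, Bethe ansatz equations, and reality properties in PT-symmetric quantum mechanics}, J. Phys. A 34 (2001), 5679--5704.

\bibitem{ll} L. D. Landau, E. M. Lifshitz, {\it Mechanics}, 3rd ed., Pergamon Press, Oxford, 1976.

\bibitem{pa} F. Pakovich, {\it On the polynomial moment problem}, Math. Res. Lett. 10 (2003), 401--410.

\end{thebibliography}

\end{document}
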